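\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\asc}{asc}

\title{A pattern theorem with optimal exponent\\ for random sorting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Gorin and Holroyd showed that a uniformly random sorting network of size $n$ contains order $n^2$ disjoint occurrences of any given pattern, outside an event of probability $e^{-cn}$. They conjectured that the exceptional probability is at most $e^{-cn^2}$. We prove this conjecture for all patterns, and obtain the same bound inside any macroscopic space-time rectangle. The exponent $n^2$ is optimal for every pattern with at least two swaps.
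\end{abstract}

\section{Introduction}

Put $N=\binom n2$, and let $\sigma_i\in S_n$ be the transposition of $i$ and $i+1$. Given a word $\omega=(s_1,\dots,s_N)$ with letters in $\{1,\dots,n-1\}$, set $w_t=\sigma_{s_1}\cdots\sigma_{s_t}$ for $0\le t\le N$. The word is a \df{sorting network} of size $n$ if $w_N=(n,n-1,\dots,1)$. The letter $s_t$ is then called a \df{swap} at time $t$ and position $s_t$. We picture $n$ \df{wires}, with wire $a$ at \df{height} $x_a(t)=w_t^{-1}(a)$ at time $t$. A swap at position $i$ exchanges the wires at heights $i$ and $i+1$, and every two wires cross exactly once.

Stanley \cite{St} enumerated sorting networks, and the study of the uniform measure on them began with Angel, Holroyd, Romik and Vir\'ag \cite{AHRV}. The local limit of this measure was found by Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV} and by Gorin and Rahman \cite{GR}. The global limit was established by Dauvergne \cite{D}, building on work with Vir\'ag \cite{DV}.

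The following notions are due to Angel, Gorin and Holroyd \cite{AGH}. A \df{pattern} is a nonempty word $\gamma=(\gamma_1,\dots,\gamma_\ell)$ with which some sorting network begins. Its \df{size} is $k=1+\max_u\gamma_u$. The pattern \df{occurs} in $\omega$ at a rectangle $[i,j]\times[a,b]\subseteq[1,N]\times[1,n-1]$ if none of $s_i,\dots,s_j$ equals $a-1$ or $b+1$, and those that lie in $[a,b]$ are, in order,
\[
a-1+\gamma_1,\ \dots,\ a-1+\gamma_\ell .
\]
The \df{number of occurrences} of $\gamma$ is the largest size of a family of pairwise disjoint rectangles at which it occurs.

The main theorem of \cite{AGH} says that in a uniformly random sorting network this number is at least $c_1n^2$ with probability at least $1-e^{-c_2n}$. It is conjectured there that $e^{-c_2n}$ can be replaced by $e^{-c_2n^2}$. The limit theorems mentioned above do not give estimates of this strength, and to our knowledge the bound of \cite{AGH} has not been improved. We prove the conjecture, together with a local version of it.

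\begin{theorem}\label{th:main}
Let $\gamma$ be a pattern of size $k$, and let $\omega$ be a uniformly random sorting network of size $n$.
\begin{enumerate}
\item[(i)] There are $c_1,c_2>0$, depending only on $\gamma$, such that for all $n\ge k$,
\[
\P\bigl(\gamma\text{ has fewer than }c_1n^2\text{ occurrences in }\omega\bigr)\le e^{-c_2n^2}.
\]
\item[(ii)] Fix $0\le\alpha<\alpha'\le1$ and $0\le\beta<\beta'\le1$. For all large $n$ the same bound holds when only rectangles contained in $[\alpha N,\alpha'N]\times[\beta n,\beta'n]$ are counted. The constants then depend also on $\alpha,\alpha',\beta,\beta'$.
\end{enumerate}
\end{theorem}

The proof in \cite{AGH} uses the Edelman--Greene bijection \cite{EG} to find patterns among the first $O(n)$ swaps, and then takes a union bound over time intervals. It does not show that the costs of avoiding the pattern in different intervals add up. We take a different route, which passes through a statement about neighboring wires.

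A \df{contact} is a pair $(t,i)$ with $0\le t\le N$ and $1\le i\le n-1$. Its wires are $w_t(i)$ and $w_t(i+1)$, and $\tau(t,i)\in\{1,\dots,N\}$ denotes the time of the swap at which they cross. The \df{density} of a set of contacts is its cardinality divided by $V:=(N+1)(n-1)$. We say that an event holds \df{with overwhelming probability} if, for some $c>0$ and all large $n$, its probability is at least $1-e^{-cn^2}$.

\begin{theorem}\label{th:contacts}
For every $\eps>0$ there is an integer $H$ such that, in a uniformly random sorting network of size $n$, with overwhelming probability the contacts satisfying $|\tau(t,i)-t|>Hn$ have density at most $\eps$.
\end{theorem}

Here is the idea. An exact formula of Bufetov, Gorin and Romik \cite{BGR} for a different model, the oriented swap process, implies that with overwhelming probability hardly more than half of the contacts involve wires that have already crossed. If many neighboring wires ran side by side for a long time, then a small number of extra swaps would make them cross early, and this fraction would become too large in the network or in its time reversal. This gives Theorem~\ref{th:contacts}. Next, a swap can be inserted anywhere in a sorting network if the existing crossing of the same two wires is deleted. Theorem~\ref{th:contacts} limits the number of ways to undo such a move, and this lets us build patterns one swap at a time.

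The pattern $(1)$ always has $N$ occurrences. As soon as a pattern has two swaps, the exponent in Theorem~\ref{th:main}(i) is the right one, however small $c_1$ is taken.

\begin{theorem}\label{th:lower}
Let $\gamma$ be a pattern with at least two letters, and let $c_1>0$. There is $C<\infty$ such that, for all large $n$, the probability that $\gamma$ has fewer than $c_1n^2$ occurrences in a uniformly random sorting network of size $n$ is at least $e^{-Cn^2}$.
\end{theorem}

Section~2 collects the known results that we use. Section~3 contains estimates on descents, and Section~4 contains two lemmas about wires. Theorem~\ref{th:contacts} and then Theorem~\ref{th:main} are proved in Section~5, and Theorem~\ref{th:lower} in Section~6.

\section{Sorting networks and the oriented swap process}

Let $\Omega_n$ be the set of sorting networks of size $n$. Stanley's formula \cite{St} gives
\begin{equation}\label{eq:stanley}
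|\Omega_K|=\frac{\binom K2!}{\prod_{j=1}^{K-1}(2j-1)^{K-j}}\ \ge\ \binom K2!\,(2K)^{-\binom K2}.
\end{equation}
A word $(i_1,\dots,i_m)$ is a \df{reduced word} for $v=\sigma_{i_1}\cdots\sigma_{i_m}$ if $v$ has exactly $m$ inversions. An index $i$ is a \df{descent} of $v$ if $v(i)>v(i+1)$, and an \df{ascent} otherwise. We write $\asc(v)$ for the number of ascents.

The \df{Demazure product} is the associative product $*$ on $S_n$ for which $v*\sigma_i$ is whichever of $v$ and $v\sigma_i$ has more inversions. Likewise $\sigma_i*v$ is whichever of $v$ and $\sigma_iv$ has more inversions. In particular, $i$ is a descent of $v$ if and only if $v*\sigma_i=v$. The Demazure product of a word $(i_1,\dots,i_m)$ is $\sigma_{i_1}*\dots*\sigma_{i_m}$; for a reduced word it equals the ordinary product.

If a word $Q$ with letters in $\{1,\dots,n-1\}$ has a sorting network of size $n$ as a subsequence, then its Demazure product is $(n,\dots,1)$; see \cite[Lemma~3.4]{KM}. Reading $Q$ from left to right and erasing each letter that leaves the running Demazure product unchanged therefore produces a sorting network. We call it the \df{reduction} of $Q$.

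The \df{oriented swap process} of Angel, Holroyd and Romik \cite{AHR} is the continuous-time Markov chain on $S_n$ that starts at the identity and jumps from $v$ to $v\sigma_i$ at rate $1$ for each ascent $i$ of $v$. Its jumps form a sorting network, which in general is not uniformly distributed. Let $U_n$ be the time at which it reaches $(n,\dots,1)$.

\begin{lemma}[Absorbing time; \cite{BGR}, \cite{BCGR}]\label{lem:osp}
For each $n\ge2$ there is a constant $C_n>0$ such that for all $x>0$,
\[
\P(U_n\le x)=\frac1{C_n}\int_{[0,x]^{n-1}}\ \prod_{1\le i<j\le n-1}|y_i-y_j|\ \prod_{i=1}^{n-1}e^{-y_i}\,dy_i .
\]
\end{lemma}

Bufetov, Gorin and Romik \cite{BGR} proved that $U_n$ has the law of a point-to-line last passage time, as predicted by Bisi, Cunden, Gibbons and Romik \cite{BCGR}. The integral formula for that law was already known \cite{BR,FW}. The statement appears in the above form in \cite[Section~1.3]{BCGR}.

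\section{Some properties of descents}

We first read Lemma~\ref{lem:osp} as a statement about the uniform measure.

\begin{lemma}\label{lem:jacobi}
Let $\omega$ be uniform in $\Omega_n$. Independently of $\omega$, cut $[0,1]$ at $N$ independent uniform points, and let $g_0,\dots,g_N$ be the lengths of the pieces. Then
\[
A:=\sum_{t=0}^N g_t\asc(w_t)
\]
has the same law as $Y:=y_1+\dots+y_{n-1}$, where $(y_1,\dots,y_{n-1})$ has density proportional to $\prod_{i<j}|y_i-y_j|$ on $[0,1]^{n-1}$.
\end{lemma}

\begin{proof}
Sum over the sorting network followed by the oriented swap process, and integrate over its jump times. With $t_0=0$, and since $\asc(w_N)=0$, this gives
\begin{align*}
\P(U_n\le x)&=\sum_{\omega\in\Omega_n}\int_{0<t_1<\dots<t_N<x}\exp\Bigl(-\sum_{r=0}^{N-1}(t_{r+1}-t_r)\asc(w_r)\Bigr)\,dt_1\cdots dt_N\\
&=\frac{|\Omega_n|\,x^N}{N!}\,\E e^{-xA}.
\end{align*}
Since $(n-1)+\binom{n-1}2=N$, rescaling the variables in Lemma~\ref{lem:osp} shows that the same probability is a constant multiple of $x^N\E e^{-xY}$. Thus $\E e^{-xA}/\E e^{-xY}$ does not depend on $x>0$, and letting $x\to0$ shows that it equals $1$. The Laplace transforms agree, hence so do the laws.
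\end{proof}

Let $d(\omega)$ be the density of the contacts $(t,i)$ for which $i$ is a descent of $w_t$. Its mean is $1/2$ by time reversal; averages of this type are studied in \cite{RTY}. We need its upper tail, which follows from a change of variables of the kind commonly used for log-gases.

\begin{corollary}\label{cor:tail}
If $\omega$ is uniform in $\Omega_n$ and $0<\eps\le1/2$, then
\[
\P\bigl(d(\omega)\ge\tfrac12+\eps\bigr)\le e^{-\eps^2N}.
\]
\end{corollary}

\begin{proof}
The map $f(y)=y+\eps y(1-y)$ is an increasing diffeomorphism of $[0,1]$, with
\[
f(y_i)-f(y_j)=(y_i-y_j)\bigl(1+\eps(1-y_i-y_j)\bigr),\qquad f'(y_i)=1+\eps(1-2y_i).
\]
Substituting $f(y_i)$ for each $y_i$ in $\int_{[0,1]^{n-1}}\prod_{i<j}|y_i-y_j|\,dy$ yields
\[
\E\prod_{1\le i\le j\le n-1}\bigl(1+\eps(1-y_i-y_j)\bigr)=1.
\]
The product has $N$ factors, and $\sum_{i\le j}(1-y_i-y_j)=N-nY$. From Lemma~\ref{lem:jacobi} and the inequality $1+x\ge e^{x-x^2}$ for $|x|\le1/2$, we obtain
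\[
\E e^{\eps(N-nA)}\le e^{\eps^2N}.
\]
Now $\E(A\mid\omega)=(n-1)(1-d(\omega))$, so $\E(N-nA\mid\omega)=N(2d(\omega)-1)$. Jensen's inequality gives $\E e^{\eps N(2d(\omega)-1)}\le e^{\eps^2N}$, and Markov's inequality completes the proof.
\end{proof}

We shall apply this bound to networks that have been altered by occasionally sorting small groups of wires into decreasing order. The next lemma shows that the descents created in this way persist.

\begin{lemma}\label{lem:persist}
Partition $\{1,\dots,n\}$ into intervals, and let $\rho\in S_n$ reverse each of them. Let $u,v\in S_n$. If $u(i)>u(i+1)$, or if $u(i)$ and $u(i+1)$ lie in the same interval, then $i$ is a descent of $v*\rho*u$.
\end{lemma}

\begin{proof}
Let $y=\rho*u$. Computing $y$ by successive left multiplications by the letters of a reduced word for $\rho$, we see that $y=gu$ for a permutation $g$ that preserves each interval. If $j$ and $j+1$ lie in the same interval, then $\sigma_j*\rho=\rho$. Hence $\sigma_j*y=y$, which means that $j+1$ precedes $j$ in $(y(1),\dots,y(n))$. So the values from any one interval appear in $y$ in decreasing order.

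If $u(i)$ and $u(i+1)$ lie in the same interval, then so do $y(i)$ and $y(i+1)$, and therefore $y(i)>y(i+1)$. If they lie in different intervals and $u(i)>u(i+1)$, then again $y(i)>y(i+1)$, because $g$ preserves the intervals. In both cases $y*\sigma_i=y$, and so $v*y*\sigma_i=v*y$.
\end{proof}

A \df{grid} consists of a nonempty set $P\subseteq\{0,\dots,N\}$ of \df{cut times}, an integer $K\ge2$, and a family of disjoint \df{windows}. Each window is a set of $K$ consecutive heights in $\{1,\dots,n\}$, and the windows must together cover at least $n/2$ heights. Given a grid and a sorting network, consider a contact $(t,i)$. Let $p$ be the last cut time with $p\le t$, and $q$ the first with $q\ge t$.
\begin{itemize}
\item The contact is \df{tied to the past} if $p$ exists, and either $p<\tau(t,i)\le t$ or the two wires of the contact are in the same window at time $p$.
\item It is \df{tied to the future} if $q$ exists, and either $t<\tau(t,i)\le q$ or its two wires are in the same window at time $q$.
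\end{itemize}

\begin{lemma}\label{lem:tied}
For every $\eps\in(0,1/2]$ there is $\theta\in(0,\eps/2]$ with the following property. Fix $n\ge2$ and a grid with $|P|K\le\theta n$, and let $\omega$ be uniform in $\Omega_n$. The probability that the contacts tied to the past have density at least $\frac12+2\eps$ is at most $e^{-\eps^2N/2}$. The same holds for the contacts tied to the future.
\end{lemma}

\begin{proof}
The reversal $(s_1,\dots,s_N)\mapsto(s_N,\dots,s_1)$ is a bijection of $\Omega_n$. It exchanges the two kinds of tied contacts when $P$ is replaced by $N-P$. So it suffices to treat the past. Let $\mathcal B\subseteq\Omega_n$ be the event in question.

Suppose that there are $m$ windows, and let $\rho$ reverse each window and fix all other heights. It has $L=m\binom K2$ inversions, and $nK/8\le L\le nK/2$. Its reduced words are the shuffles of $m$ shifted sorting networks of size $K$. By \eqref{eq:stanley} their number is
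\[
L!\,\biggl(\frac{|\Omega_K|}{\binom K2!}\biggr)^{m}\ge\frac{L!}{(2K)^{L}}\ge\Bigl(\frac{L}{2eK}\Bigr)^{L}\ge\Bigl(\frac n{50}\Bigr)^{L}.
\]
Take $\omega\in\mathcal B$. For each $p\in P$, insert an arbitrary reduced word for $\rho$ after the first $p$ letters of $\omega$. The resulting word $Q$ has $N+I$ letters, where
\[
I=|P|L\le\theta n^2/2\le2\theta N.
\]
The places of the insertions are fixed, so $Q$ determines $\omega$ and the inserted words. Hence we obtain at least $|\mathcal B|(n/50)^I$ distinct words $Q$.

Let $v_0,\dots,v_{N+I}$ be the Demazure products of the prefixes of such a word. For $\min P\le t\le N$, consider the prefix made of $s_1,\dots,s_t$ and the words inserted at cut times not exceeding $t$. If $p$ is the last of these cut times, the Demazure product of this prefix has the form $v*\rho*u$, where
\[
u=\sigma_{s_{p+1}}\cdots\sigma_{s_t}=w_p^{-1}w_t .
\]
The numbers $u(i)$ and $u(i+1)$ are the heights at time $p$ of the wires of the contact $(t,i)$. In particular, $u(i)>u(i+1)$ exactly when $p<\tau(t,i)\le t$. Apply Lemma~\ref{lem:persist}, treating heights outside the windows as singleton intervals. It shows that $i$ is a descent of $v*\rho*u$ whenever $(t,i)$ is tied to the past. Different times $t$ give different prefixes, so $v_0,\dots,v_{N+I}$ have at least $(\frac12+2\eps)V$ descents in total.

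The permutations visited by the reduction $\omega'$ of $Q$ are obtained from this list by removing $I$ repeated terms. Therefore
\[
d(\omega')\ge\tfrac12+2\eps-\frac{I}{N+1}\ge\tfrac12+\eps.
\]
A given $\omega'$ is a subsequence of at most $\binom{N+I}{I}n^I$ words of length $N+I$. By Corollary~\ref{cor:tail},
\[
|\mathcal B|\Bigl(\frac n{50}\Bigr)^I\le\binom{N+I}{I}n^I\,e^{-\eps^2N}|\Omega_n|.
\]
The powers of $n$ cancel. Since $I\le2\theta N\le N$, we have
\[
50^I\binom{N+I}{I}\le\Bigl(\frac{100eN}{I}\Bigr)^{I}\le\Bigl(\frac{50e}{\theta}\Bigr)^{2\theta N}.
\]
This is at most $e^{\eps^2N/2}$ if $\theta$ is small enough in terms of $\eps$.
\end{proof}

\section{Wires and flips}

The first lemma of this section is deterministic. It says that in every sorting network there is a bounded scale at which most wires are nearly straight. The method, comparing lengths of inscribed polygons across scales, is familiar from quantitative rectifiability; see for example \cite{J}. A related statement for the local limit is the existence of asymptotic speeds, proved in \cite{DV}.

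\begin{lemma}\label{lem:straight}
For every $\kappa>0$ there is an integer $H\ge1$ with the following property. Suppose $N\ge Hn$, and let $N'$ be the largest multiple of $Hn$ not exceeding $N$. For every $\omega\in\Omega_n$ there is a divisor $M\ge1/\kappa$ of $H$ such that
\[
\#\bigl\{(a,t):1\le a\le n,\ 0\le t<N',\ |x_a(t)-\bar x_a(t)|>\kappa M\bigr\}\le\kappa nN .
\]
Here $\bar x_a$ agrees with $x_a$ at multiples of $Mn$ and is linear between them.
\end{lemma}

\begin{proof}
Choose an integer $h\ge\max(2,1/\kappa)$ with $3h^{-1/4}+(2/h)^{1/2}\le\kappa^{3/2}$, and let $H=h^h$. For $0\le j\le h$, the multiples of $h^jn$ divide $[0,N')$ into half-open intervals, which we call $j$-blocks. Let $x_a^j$ be the linear interpolation of $x_a$ between these multiples.

Let $N'\Lambda_j$ be the total Euclidean length of the $n$ curves $\{(t/n,x^j_a(t)):0\le t\le N'\}$. Their total horizontal extent is $N'$. Their total vertical variation is at most $2N'$, since each swap moves two wires by one unit. Together with the triangle inequality, this gives
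\[
3\ge\Lambda_0\ge\Lambda_1\ge\dots\ge\Lambda_h\ge1.
\]
Choose $j\in\{1,\dots,h\}$ with $\Lambda_{j-1}-\Lambda_j\le2/h$, and put $M=h^j$, so that $\bar x_a=x_a^j$.

Pick $(a,t)$ uniformly from $\{1,\dots,n\}\times\{0,\dots,N'-1\}$; expectations in this proof refer to this choice. Over the $j$-block containing $t$, the curve of $x_a^{j-1}$ is a polygonal arc, and the curve of $x_a^j$ is its chord. Denote their lengths by $M\lambda$ and $M\mu$. Then $\E\lambda=\Lambda_{j-1}\le3$ and $\E(\lambda-\mu)\le2/h$.

The arc lies within the ellipse of major axis $M\lambda$ whose foci are the ends of the chord. So it stays within distance $\frac M2\sqrt{\lambda^2-\mu^2}$ of the line through the chord. The chord has horizontal extent $M$, so vertical distance to this line is $\mu$ times Euclidean distance. Consequently
\[
\frac{|x_a^{j-1}(t)-x_a^j(t)|}{M}\le\frac\mu2\sqrt{\lambda^2-\mu^2}\le\lambda^{3/2}(\lambda-\mu)^{1/2}.
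\]
By H\"older's inequality, the square root of the right side has mean at most $3^{3/4}(2/h)^{1/4}\le3h^{-1/4}$.

Next, $|x_a(t)-x_a^{j-1}(t)|$ is at most the number of moves of wire $a$ between the ends of the $(j-1)$-block containing $t$. This number has mean $2h^{j-1}=2M/h$. Combining the two estimates,
\[
\E\sqrt{|x_a(t)-\bar x_a(t)|/M}\le3h^{-1/4}+(2/h)^{1/2}\le\kappa^{3/2}.
\]
The lemma follows by Markov's inequality.
\end{proof}

To insert and delete swaps without disturbing the times of the others, we pass to continuous time. Let $\mathcal S=[0,n]\times\{1,\dots,n-1\}$, and let $\Leb$ be the product of Lebesgue measure and counting measure, so that $\Leb(\mathcal S)\le n^2$. A \df{timed network} is a set $\xi$ of $N$ points of $\mathcal S$, with distinct times, whose positions read in order of time form a sorting network. A \df{uniform timed network} is obtained from a uniform element of $\Omega_n$ by placing its swaps, in order, at $N$ independent uniform times in $[0,n]$.

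Let $z=(t,i)\in\mathcal S$, where $t$ is not the time of a point of $\xi$. Write $\chi_\xi(z)$ for the point of $\xi$ at which the two wires having heights $i$ and $i+1$ at time $t$ cross. Define the \df{flip}
\[
\Phi(\xi,z)=\bigl((\xi\cup\{z\})\setminus\{\chi_\xi(z)\},\ \chi_\xi(z)\bigr).
\]
This is the flip of subword complexes \cite{KM} and of pseudoline arrangements with contact points \cite{PP}, written in continuous time.

\begin{lemma}\label{lem:flip}
The first component of $\Phi(\xi,z)$ is a timed network. The map $\Phi$ is an involution, and it preserves $\P\otimes\Leb$, where $\P$ is the law of the uniform timed network.
\end{lemma}

\begin{proof}
Let $a,b$ be the two wires at $z$, and let $z'=\chi_\xi(z)$. Adding $z$ and removing $z'$ interchanges the labels $a$ and $b$ between the times of these two points, and does not change the permutation at other times. So the result $\xi'$ has $N$ swaps and still ends at $(n,\dots,1)$. In $\xi'$ the two wires at $z'$ are $a$ and $b$, and they cross at $z$. Thus $\Phi(\xi',z')=(\xi,z)$.

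A pair $(\xi,z)$ is described by $N+1$ increasing times and a word of length $N+1$ with one marked letter, whose deletion leaves a sorting network. In these coordinates $\P\otimes\Leb$ is a constant times the product of Lebesgue measure on the times and counting measure on the marked words. The flip keeps the times and acts on the marked words by an involution that does not depend on the times. It therefore preserves the measure.
\end{proof}

\section{Proofs of the main results}

Two nearly straight wires that touch without crossing must be nearly parallel. For a suitable grid, their contacts are then tied both to the past and to the future. Almost every contact is tied in at least one direction, so Lemma~\ref{lem:tied} leaves little room for contacts tied in both. We now make this precise.

\begin{proof}[Proof of Theorem~\ref{th:contacts}]
Fix $\eps\in(0,1/2)$. We prove the statement with $12\eps$ in place of $\eps$. Take $\theta$ from Lemma~\ref{lem:tied}, put $\kappa=\eps^2\theta/6$, and take $H$ and $N'$ from Lemma~\ref{lem:straight}. Throughout, $n$ is large in terms of these constants.

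For each divisor $M\ge1/\kappa$ of $H$, let $K=\lfloor\theta M\rfloor$, and note that $K\ge\theta M/2\ge2$. For $r\in\{0,\dots,K-1\}$, partition $\mathbb Z$ into the intervals
\begin{equation}\label{eq:intervals}
\{r+jK+1,\dots,r+(j+1)K\},\qquad j\in\mathbb Z.
\end{equation}
Let $G(M,r)$ be the grid whose windows are those of these intervals that lie in $\{1,\dots,n\}$, and whose cut times are the multiples of $Mn$ in $[0,N']$. The windows miss fewer than $2K$ heights. Also $|P|\le N/(Mn)+1\le n/M$, so $|P|K\le\theta n$.

There are at most $H^2$ such grids. By Lemma~\ref{lem:tied}, with overwhelming probability the following holds for all of them: the contacts tied to the past have density less than $\frac12+2\eps$, and so do the contacts tied to the future. Fix a network with this property, and choose $M$ for it by Lemma~\ref{lem:straight}.

We discard some of the contacts. First discard those whose time is at least $N'$ or is within $\eps Mn$ of a cut time. They have density at most $2\eps+o(1)$. Next discard each contact $(t,i)$ having a wire $a$ with $|x_a(t)-\bar x_a(t)|>\kappa M$. A wire belongs to at most two contacts at any time, so these have density at most $2\kappa+o(1)$.

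Each remaining contact $(t,i)$ lies between consecutive cut times $p<t<q$. Call it \df{slow} if $\tau(t,i)\notin(p,q]$. For a slow contact let $a=w_t(i)$, $b=w_t(i+1)$ and $\Delta=x_b-x_a$. Then $\Delta(t)=1$, and $\Delta(p),\Delta(q)>0$ because the two wires do not cross during $(p,q]$. The number $\bar x_b(t)-\bar x_a(t)$ is a convex combination of $\Delta(p)$ and $\Delta(q)$ in which both weights are at least $\eps$. It is also at most $1+2\kappa M\le3\kappa M$. Hence
\[
\Delta(p)+\Delta(q)\le\frac{3\kappa M}{\eps}=\frac{\eps\theta M}{2}\le\eps K.
\]
If $r$ is chosen uniformly at random, the partition \eqref{eq:intervals} separates two heights at distance $D$ with probability at most $D/K$. So it separates the wires of a given slow contact at time $p$ or at time $q$ with probability at most $\eps$. Fix an $r$ for which the slow contacts separated in this way have density at most $\eps$, and discard them. Finally, discard the contacts having a wire that is outside all windows at time $p$ or at time $q$. There are at most $8K$ of these for each $t$.

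The total density discarded is at most $3\eps+2\kappa+o(1)\le4\eps$. For the grid $G(M,r)$, every surviving contact that is not slow is tied to the past or to the future, and every surviving slow contact is tied to both. If $\phi$ is the density of the surviving slow contacts, it follows that
\[
1-4\eps+\phi\le2\bigl(\tfrac12+2\eps\bigr),
\]
so $\phi\le8\eps$. Since $M\le H$, a contact with $|\tau(t,i)-t|>Hn$ is either discarded or slow. Such contacts therefore have density at most $12\eps$.
\end{proof}

We use Theorem~\ref{th:contacts} through the following consequence, which says that few flips can remove a point from any small set of swaps.

\begin{proposition}\label{prop:small}
For every $\eps>0$ there is $\eta>0$ such that a uniform timed network $\xi$ has the following property with overwhelming probability: every $S\subseteq\xi$ with $|S|\le\eta n^2$ satisfies
\[
\Leb\bigl(\chi_\xi^{-1}(S)\bigr)\le\eps n^2.
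\]
\end{proposition}

\begin{proof}
We may assume $\eps<1$. The times of $\xi$ cut $[0,n]$ into gaps of lengths $g_0,\dots,g_N$. Choose $\delta>0$ so small that, for large $n$, the integer $m=\lceil\delta(N+1)\rceil$ satisfies $m\le\eps N/2$ and $\binom{N+1}{m}\le e^{\eps N/16}$. The gaps are exchangeable, so any specified $m$ of them have total length greater than $\eps n$ with probability
\[
\P\bigl(\Bin(N,\eps)<m\bigr)\le e^{-\eps N/8},
\]
by the Chernoff bound. Thus, with overwhelming probability, the $m$ largest gaps have total length at most $\eps n$.

Take $H$ from Theorem~\ref{th:contacts} applied with $\delta/2$, and let $\eta=\delta/(10H)$. Suppose that the bound on the gaps holds, and that the sorting network underlying $\xi$ satisfies the conclusion of that theorem. Given $S$, let $f_t$ be the number of contacts $(t,i)$ of the underlying network whose wires cross at a point of $S$. A given pair of wires has at most $2Hn+1$ contacts with $|\tau(t,i)-t|\le Hn$. Since $V\sim n^3/2$, for large $n$ we get
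\[
\sum_{t=0}^Nf_t\le\frac{\delta V}{2}+\eta n^2(2Hn+1)\le\delta V\le(n-1)m.
\]
Also $0\le f_t\le n-1$. Therefore $\Leb(\chi_\xi^{-1}(S))=\sum_tf_tg_t$ is at most $n-1$ times the total length of the $m$ largest gaps, and so is at most $\eps n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start with (ii), and work with a uniform timed network $\xi$. Write $\gamma=(\gamma_1,\dots,\gamma_\ell)$ and fix $\alpha<\alpha_1<\alpha_2<\alpha'$. If $\delta>0$ is a sufficiently small constant, then for all large $n$ we can fix $n^2$ disjoint subsets of $\mathcal S\cap([\alpha_1n,\alpha_2n]\times[\beta n,\beta'n])$, each of the form
\[
[t,t+\delta)\times\{a-1,\dots,a+k-1\}.
\]
Call them \df{cells}. For $1\le u\le\ell$, the $u$th \df{slot} of the above cell is the segment
\[
\bigl[t+(u-1)\delta/\ell,\ t+u\delta/\ell\bigr)\times\{a-1+\gamma_u\}.
\]
A cell is at \df{stage} $j$ if it contains exactly $j$ points of $\xi$, one in each of its first $j$ slots. Let $X_j$ be the number of cells at stage $j$.

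We show by induction on $j\in\{0,\dots,\ell\}$ that, for some $b_j>0$,
\begin{equation}\label{eq:induction}
X_j\ge b_jn^2\quad\text{with overwhelming probability.}
\end{equation}
There are only $N\le n^2/2$ points, so at least $n^2/2$ cells are empty. This is the case $j=0$.

Let $j\ge1$ and assume \eqref{eq:induction} for $j-1$. Put $\eps=b_{j-1}\delta/(9\ell)$ and take $\eta$ from Proposition~\ref{prop:small}. Let $\mathcal G$ be the event that $X_{j-1}\ge b_{j-1}n^2$ and that the property in the proposition holds. Then $\pi:=\P(\mathcal G^c)\le e^{-cn^2}$ for some $c>0$ and all large $n$. Let $S(\xi)$ be the set of points of $\xi$ lying in cells at stage $j$, so that $|S(\xi)|=jX_j$. Put
\[
R=\lfloor\eta n^2/j\rfloor,\qquad q_r=\P(X_j=r).
\]

For $0\le r\le R-2$, let $\mathcal A_r$ be the set of pairs $(\xi,z)$ such that
\begin{enumerate}
\item $\xi\in\mathcal G$ and $X_j(\xi)=r$;
\item $z$ lies in the $j$th slot of a cell at stage $j-1$;
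\item $\chi_\xi(z)\notin S(\xi)$.
\end{enumerate}
For $\xi$ as in the first condition, the second allows a set of points $z$ of measure at least $9\eps n^2$. The third excludes a set of measure at most $\eps n^2$. Thus
\begin{equation}\label{eq:forward}
(\P\otimes\Leb)(\mathcal A_r)\ge8\eps n^2(q_r-\pi).
\end{equation}

Let $(\xi,z)\in\mathcal A_r$ and $(\xi',z')=\Phi(\xi,z)$. We claim that $z'$ is not in the cell containing $z$. That cell has no swaps at its two extreme positions $a-1$ and $a+k-1$. So during its time interval, the wires at heights $a,\dots,a+k-1$ are moved only by the shifted swaps $\gamma_1,\dots,\gamma_{j-1}$. If $z'$ were one of these, then $(\gamma_1,\dots,\gamma_j)$ would exchange the same two wires twice, which is impossible for a pattern.

It follows that the cell containing $z$ is at stage $j$ in $\xi'$. By the third condition, every cell at stage $j$ in $\xi$ remains so in $\xi'$. The removal of $z'$ affects at most one other cell. Hence
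\[
X_j(\xi')\in\{r+1,r+2\}\qquad\text{and}\qquad\chi_{\xi'}(z')=z\in S(\xi').
\]
In particular $|S(\xi')|\le jR\le\eta n^2$. Considering separately $\xi'\in\mathcal G$ and $\xi'\notin\mathcal G$, we obtain
\begin{equation}\label{eq:backward}
(\P\otimes\Leb)(\Phi(\mathcal A_r))\le\eps n^2(q_{r+1}+q_{r+2})+\pi n^2.
\end{equation}

By Lemma~\ref{lem:flip}, the left sides of \eqref{eq:forward} and \eqref{eq:backward} are equal. With $C=1+1/(8\eps)$ this gives
\[
q_r\le\tfrac18(q_{r+1}+q_{r+2})+C\pi,\qquad0\le r\le R-2.
\]
The bound $q_r\le2^{r+1-R}+2C\pi$ is trivial for $r=R$ and $r=R-1$, and the last inequality extends it to all $r\le R$ by downward induction. Therefore
\[
\P(X_j\le R/2)\le(R+1)\bigl(2^{1-R/2}+2C\pi\bigr).
\]
This proves \eqref{eq:induction} with $b_j=\eta/(3j)$.

A cell at stage $\ell$ gives an occurrence of $\gamma$ in the underlying sorting network, at $[i,i']\times[a,a+k-2]$, where $i$ and $i'$ are the ranks in time of the first and last points in the cell. Two cells have disjoint time intervals or disjoint sets of positions, so these rectangles are pairwise disjoint. By Hoeffding's inequality, with overwhelming probability at least $\alpha N$ points of $\xi$ have time less than $\alpha_1n$, and at most $\alpha'N$ have time at most $\alpha_2n$. In that case all the rectangles lie in $[\alpha N,\alpha'N]\times[\beta n,\beta'n]$. Part (ii) now follows from \eqref{eq:induction} with $j=\ell$.

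Part (ii) implies (i) for all $n$ beyond some $n_0$. For $k\le n\le n_0$, the reduced word $\gamma$ extends to a sorting network of size $n$, so $\gamma$ has at least one occurrence with positive probability. Decreasing $c_1$ and $c_2$ takes care of these finitely many values of $n$.
\end{proof}

\section{The exponent $n^2$ cannot be improved}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The odd--even transposition network \cite[Section~5.3.4]{K} is a sorting network made of $n$ successive layers. The $r$th layer has one swap at each position $i\equiv r\pmod2$. Swaps in a layer commute, so each layer may be ordered arbitrarily.

Fix an integer $B$, and divide $\{1,\dots,n-1\}$ into consecutive groups of $B$ positions, the last of which may be smaller. Let $\mathcal F^+$ be the set of networks obtained by ordering the layers so that, within each layer, the swaps from any one group appear in increasing order of position. Define $\mathcal F^-$ in the same way with decreasing order. For $n\ge4$ each layer has $m\ge n/4$ swaps, and so has at least $m!/B^m\ge(n/(4eB))^m$ admissible orders. Since $|\Omega_n|\le n^N$,
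\[
\P(\mathcal F^\pm)\ge(4eB)^{-N}.
\]
It remains to show that, for large $B$, all networks in one of these two families have fewer than $c_1n^2$ occurrences of $\gamma$.

Let $k$ be the size of $\gamma$. As $\gamma_1\ne\gamma_2$, we have $k\ge3$. Consider an occurrence at $[i,j]\times[a,b]$, and let $J=\{a-1,\dots,a+k-1\}$. Then $J\subseteq[a-1,b+1]$, so the first two swaps of the occurrence are consecutive among the swaps of the network with positions in $J$.

Suppose that $J$ is contained in one group and that the network is in $\mathcal F^+$. Two consecutive swaps with positions in $J$ either belong to the same layer or to successive layers. In the first case the position increases by $2$. In the second it changes parity, and moves from one of the two largest elements of $J$ to one of the two smallest. Since $|J|\ge4$, it follows that $\gamma_2-\gamma_1$ is $2$ or a negative odd number. For $\mathcal F^-$, the same argument shows that $\gamma_2-\gamma_1$ is $-2$ or a positive odd number.

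These two conclusions are incompatible. So for one of the two families, no occurrence in any of its networks has $J$ contained in a group. The first swap of every occurrence is then within distance $k$ of an end of its group. There are at most $2(k+1)(n/B+1)$ such positions, and each carries at most $n$ swaps. Disjoint occurrences have different first swaps, so the number of occurrences is at most
\[
2(k+1)(n/B+1)\,n .
\]
If $B>4(k+1)/c_1$, this is less than $c_1n^2$ for all large $n$.
\end{proof}

\end{document}
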